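\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[top=3.5cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{font=\upshape}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
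\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dsupp}[1]{D_{\operatorname{qc},#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Compact approximation by stratification]{Compact approximation for algebraic stacks\\ by stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hall, Lamarche, Lank and Peng on approximation by compact complexes for algebraic stacks. A quasi-finite flat cover is finite over the strata of a finite filtration, and pullback has a left adjoint on compact complexes supported over a stratum. Given compact generation, this replaces d\'evissage and Mayer--Vietoris gluing by a single induction. The method also yields the Lipman--Neeman bound for a compact generator.
\end{abstract}

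\maketitle

\section{Introduction}
\label{sec:intro}

Lipman and Neeman proved that a pseudocoherent complex on a quasi-compact and quasi-separated scheme agrees, above any prescribed degree, with a perfect complex mapping to it \cite[Theorem 4.1]{LN07}. There is a version with supports for algebraic spaces \cite[Tag 08HP]{Stacks}. Hall and Rydh expected an extension to algebraic stacks \cite[Introduction]{HR17}, and Hall, Lamarche, Lank and Peng obtained it in \cite{HLLP25}. The purpose of this article is to give a simpler proof of their main theorem.

\begin{introthm}[\cite{HLLP25}]\label{thm:A}
Approximation by compact complexes holds for a quasi-compact and quasi-separated algebraic stack $\cX$ in each of the following cases:
\begin{enumerate}
\item the diagonal of $\cX$ is quasi-finite and separated;
\item $\cX$ is a Deligne--Mumford stack over $\mathbf{Q}$.
\end{enumerate}
\end{introthm}

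The terminology is recalled in Definition~\ref{def:approx}. Their second theorem, which allows infinite stabilizers, comes out of the same argument.

\begin{introthm}[\cite{HLLP25}]\label{thm:B}
Approximation by compact complexes holds for every quasi-compact and quasi-separated algebraic stack with a good moduli space, affine stabilizers and separated diagonal.
\end{introthm}

We derive both from one criterion (Theorem~\ref{thm:main}). It concerns a stack $\cX$ satisfying the Thomason condition and a cover $p\colon\cW\to\cX$ that is representable, quasi-finite, flat and finitely presented, but not necessarily separated. It says that approximation on the quasi-compact opens of $\cW$ implies approximation on $\cX$. The descent theorem of \cite[\S5]{HLLP25} is also a consequence (Corollary~\ref{cor:descent}).

The proof in \cite{HLLP25} runs the quasi-finite flat d\'evissage of \cite{Ryd11,HR18}. This trades the cover for a succession of \'etale neighbourhoods and finite flat covers of auxiliary stacks. Approximations are glued across the former by Mayer--Vietoris squares and descended along the latter. Case (2) of Theorem~\ref{thm:A} is referred to a separate argument.

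Here we keep the given cover throughout. By generic finiteness, $\cX$ has a finite filtration by open substacks such that $p$ is finite over each stratum. It need not be finite over any neighbourhood of a stratum. The key observation is that this does not matter: if $K$ is a compact complex supported over a closed stratum, then $p_*(K^\vee)$ is still perfect, and its dual $p_\sharp K$ satisfies
\[
\Hom(p_\sharp K,E)\cong\Hom(K,p^*E).
\]
A map from $K$ onto the top cohomology of $p^*E$ therefore descends at once. We extend it to $\cX$ by Thomason's localization theorem and pass to the cone. Repeating this removes the cohomology of $E$, one degree and one stratum at a time. Nothing has to be glued, and the two cases of Theorem~\ref{thm:A} are treated together.

The base case is also shorter. For stacks with the compact resolution property, \cite[\S4]{HLLP25} uses a uniform bound on projective dimensions and a non-Noetherian Deligne formula. We need neither, because we pass to local cohomology before choosing a vector bundle (Proposition~\ref{prop:base}).

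Several ingredients have clear precedents. Killing top cohomology and extending compact objects from open subsets are the basic steps of \cite{LN07,Stacks,HLLP25}. Our use of $p_\sharp$ is a counterpart with supports of the finite flat step \cite[Proposition 5.1]{HLLP25}, which uses the right adjoint of pushforward. The formula for $p_\sharp$ is familiar for proper flat morphisms \cite[\S6.4.5]{SAG}, and Sanders has studied such adjoints on subcategories with supports \cite{San19}. Filtrations by open substacks are a standard tool; see \cite{HR18} and \cite{Lan26a}.

The same two ideas, stratifying and applying $p_\sharp$, give the analogue of \cite[Theorem 4.2]{LN07}.

\begin{introthm}\label{thm:C}
Let $\cX$ be as in Theorem~\ref{thm:A} and let $G$ be a compact generator of $\Dqc(\cX)$. There is an integer $B$ such that every $E\in\Dqc(\cX)$ with $H^0(E)\neq0$ has $\Hom(G,E[k])\neq0$ for some $k\le B$.
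\end{introthm}

This was left open in \cite[Remark 1.1]{HLLP25}. Closely related results are known for certain concentrated Noetherian stacks \cite[Proposition 6.6]{DLMP25} and for algebraic spaces \cite{Lan26b}, where an extension to tame stacks is indicated. Theorem~\ref{thm:C} has no tameness hypothesis.

Section~\ref{sec:prelim} collects the results that we quote, and \S\ref{sec:approx} contains the definitions. The base case is in \S\ref{sec:base}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:descent}. Theorem~\ref{thm:C} is proved in \S\ref{sec:bound}, on which nothing else depends.

\begin{remark}
Like \cite{HLLP25}, we take the compact generation theorems of Hall and Rydh as input (Theorem~\ref{thm:HR}). Their published proofs use d\'evissage, and we do not reprove them. Our point is that no further d\'evissage is needed to pass from compact generation to approximation. We use no result of \cite{HLLP25}, and we do not assume approximation for schemes.
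\end{remark}

\subsection{Conventions}
All algebraic stacks are quasi-compact and quasi-separated, and so all open substacks that occur are quasi-compact. Representable means representable by algebraic spaces. A closed subset is \textbf{constructible} if its complement is quasi-compact. We follow \cite{HR17} for derived categories and use the following notation.
\begin{itemize}
\item $\Dqc(\cX)$ is the derived category of complexes with quasi-coherent cohomology, and $\Dsupp{T}(\cX)$ consists of those supported on $T$.
\item The functors $f^*$, $f_*$, $\otimes$ and $(-)^\vee$ are derived.
\item A \textbf{compact complex} on $\cX$ is a compact object of $\Dqc(\cX)$.
\item An \textbf{$m$-isomorphism} is a morphism whose cone lies in $\Dqc^{<m}$.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Functors and supports}
Let $f$ be a representable morphism. Then $f_*$ preserves coproducts, satisfies the projection formula and tor-independent base change, and sends $\Dqc^{\le0}$ into $\Dqc^{\le c}$ for some $c\geq 0$ \cite[Lemma 2.5, Theorem 2.6, Corollaries 4.12 and 4.13]{HR17}. In particular, $f^*$ preserves compact complexes. Compact complexes are perfect, perfect complexes are dualizable, and the tensor product of a compact and a perfect complex is compact \cite[Lemmas 4.3 and 4.4]{HR17}.

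Let $T\subseteq|\cX|$ be a constructible closed subset with complement $u\colon\cU\to\cX$. The triangle
\[
\Gamma_TE\to E\to u_*u^*E\to\Gamma_TE[1]
\]
defines the right adjoint $\Gamma_T$ of the inclusion $\Dsupp{T}(\cX)\subseteq\Dqc(\cX)$. It commutes with flat pullback.

We also use the standard limit arguments over a filtered colimit of rings. Finitely presented algebraic spaces, perfect complexes on them, and isomorphisms of such complexes descend to a finite stage. So do flatness, quasi-finiteness and finiteness of morphisms. See \cite[Appendix B]{Ryd15} and the chapters \emph{Limits of Algebraic Spaces} and \emph{Derived Categories of Spaces} of \cite{Stacks}.

\subsection{The Thomason condition}
A stack $\cX$ satisfies the \textbf{Thomason condition} if $\Dqc(\cX)$ is compactly generated and every constructible closed subset $T$ is the support of a perfect complex. Then $\Dsupp{T}(\cX)$ is generated by a set of compact complexes on $\cX$ \cite[Lemma 4.10]{HR17}. We call $\cX$ \textbf{crisp} if the Thomason condition holds for every stack that is representable, separated and \'etale over $\cX$. It has the \textbf{compact resolution property} if every quasi-coherent sheaf is a quotient of a direct sum of compact vector bundles.

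\begin{theorem}[Hall--Rydh]\label{thm:HR}\hfill
\begin{enumerate}
\item The stacks in Theorem~\ref{thm:A} satisfy the Thomason condition \textup{\cite[Theorem A]{HR17}, \cite[Theorem 7.4]{HR18}}.
\item A stack with affine diagonal and the compact resolution property is crisp \textup{\cite[Proposition 8.4]{HR17}}.
\item If $\cX'\to\cX$ is representable, separated, quasi-finite, faithfully flat and finitely presented, and $\cX'$ is crisp, then $\cX$ is crisp \textup{\cite[Theorem C]{HR17}}.
\end{enumerate}
\end{theorem}

The Thomason condition enters our criterion only through the following form of Thomason's localization theorem.

\begin{lemma}\label{lem:extend}
Suppose that $\cX$ satisfies the Thomason condition. Let $j\colon\cV\to\cX$ be an open immersion, $T\subseteq|\cX|$ a constructible closed subset, and $E\in\Dqc(\cX)$. Let $\psi\colon Q\to j^*E$ be a morphism with $Q$ compact and supported on $T\cap|\cV|$. Then there is a morphism $P\to E$, with $P$ compact and supported on $T$, that restricts on $\cV$ to $(\psi,0)\colon Q\oplus Q[1]\to j^*E$.
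\end{lemma}

\begin{proof}
The functor $j^*\colon\Dsupp{T}(\cX)\to\Dsupp{T\cap|\cV|}(\cV)$ has the fully faithful right adjoint $j_*$, so it is a Verdier quotient. Its source and its kernel $\Dsupp{T\setminus|\cV|}(\cX)$ are both generated by compact complexes on $\cX$. In this situation Neeman's theorem \cite[Theorem 2.1]{Nee96} says two things. For every compact $Q$ in the quotient, $Q\oplus Q[1]$ lifts to a compact object. After changing that lift, a given morphism from $Q\oplus Q[1]$ to an object $j^*M$ lifts as well. Apply this with $M=\Gamma_TE$, noting that $\psi$ factors through $j^*\Gamma_TE$. The lift is compact on $\cX$, since it lies in the thick subcategory generated by the generators of $\Dsupp{T}(\cX)$.
\end{proof}

\section{Approximation by compact complexes}
\label{sec:approx}

A complex $E\in\Dqc(\cX)$ is \textbf{$n$-pseudocoherent} if smooth-locally it receives an $n$-isomorphism from a perfect complex. Such an $E$ is bounded above, and if $E\in\Dqc^{\le n}$ then $H^n(E)$ is of finite type. The cone of a map from a perfect complex to $E$ is again $n$-pseudocoherent.

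Let $T\subseteq|\cX|$ be a constructible closed subset. We call $E$ \textbf{$(T,n)$-admissible} if it is $n$-pseudocoherent and $H^k(E)$ is supported on $T$ for all $k\ge n$. This condition is preserved by flat pullback and by increasing $n$.

\begin{definition}[{\cite[Definition 3.1]{HLLP25}}]\label{def:approx}
\textbf{Approximation by compact complexes} holds for $\cX$ if for each constructible closed subset $T$ there is an integer $r\ge0$ with the following property. For every $m\in\mathbf{Z}$, every $(T,m-r)$-admissible complex $E$ receives an $m$-isomorphism $P\to E$, where $P$ is compact and supported on $T$.
\end{definition}

We say that \textbf{top-degree approximation} holds for $\cX$ if the same is required only for $E\in\Dqc^{\le m}(\cX)$. For such an $E$, an $m$-isomorphism $P\to E$ is just a morphism from some $P\in\Dqc^{\le m}(\cX)$ that is surjective on $H^m$.

Finally, a \textbf{$T$-modification} is a morphism $E\to E'$ that fits into a triangle $P\to E\to E'\to P[1]$ with $P$ compact and supported on $T$. Thus approximating $E$ amounts to finding a $T$-modification with $E'\in\Dqc^{<m}(\cX)$.

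\begin{lemma}\label{lem:modify}
A composite of $T$-modifications is a $T$-modification. If $E\to E'$ is a $T$-modification and $E$ is $(T,n)$-admissible, then so is $E'$.
\end{lemma}

\begin{proof}
The first claim follows from the octahedral axiom. The second holds because $P$ is perfect and $E\to E'$ is an isomorphism off $T$.
\end{proof}

\section{Algebraic stacks with enough vector bundles}
\label{sec:base}

This section provides the stacks from which approximation will descend. The following condition is a compact variant of the derived resolution property of \cite{KR}.

\begin{definition}
A stack $\cY$ has \textbf{enough compact vector bundles} if, for every $E\in\Dqc(\cY)$, the sheaf $H^0(E)$ is the sum of the images of the morphisms $F\to E$ with $F$ a compact vector bundle.
\end{definition}

\begin{example}\label{ex:enough}\hfill
\begin{enumerate}
\item Affine schemes have enough compact vector bundles: take $F=\cO$.
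\item The condition passes to an open substack $j\colon\cV\to\cY$: apply it to $j_*E$ and restrict.
\item It holds if $\cY$ has affine diagonal and the compact resolution property. Indeed, $\Dqc(\cY)$ is then compactly generated, so it is the derived category of quasi-coherent sheaves \cite[Theorem 1.2]{HNR19}. Represent $E$ by a complex of such sheaves and cover its $0$-cocycles by compact vector bundles.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:koszul}
Let $s\colon V\to\cO_{\cY}$ be a map from a vector bundle, with zero locus $T$ and Koszul complex $K$. If $L\in\Dsupp{T}(\cY)$ and $K^\vee\otimes L\in\Dqc^{\ge a}$, then $L\in\Dqc^{\ge a}$. In particular, $K^\vee\otimes L=0$ implies $L=0$.
\end{lemma}

\begin{proof}
Locally, $K^\vee\otimes L$ arises from $L$ by taking successive fibres of multiplication by functions $f$ that vanish on $T$. If $N$ is supported on $T$ and the fibre of $f\colon N\to N$ lies in $\Dqc^{\ge a}$, then for $k<a$ the action of $f$ on $H^k(N)$ is both injective and locally nilpotent. Hence $N\in\Dqc^{\ge a}$.
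\end{proof}

The tensor powers in the next proof are a standard device in tensor triangular geometry; compare \cite{Bal18}.

\begin{proposition}\label{prop:base}
If $\cY$ has enough compact vector bundles, then top-degree approximation holds for $\cY$.
\end{proposition}

\begin{proof}
Let $T$ be a constructible closed subset with complement $u\colon\cU\to\cY$. Choose $r\geq 1$ such that $u_*$ sends $\Dqc^{\le0}$ into $\Dqc^{<r}$. After shifting we may take $m=0$, so let $E\in\Dqc^{\le0}(\cY)$ be $(T,-r)$-admissible. Put $M=\Gamma_TE$. Since $u^*E\in\Dqc^{\le-r-1}$, we have $u_*u^*E\in\Dqc^{\le-2}$, and so $H^0(M)=H^0(E)$. This sheaf is of finite type. Hence there is a compact vector bundle $F$ and a morphism $\phi\colon F\to M$ that is surjective on $H^0$. It remains to factor $\phi$ through a compact complex in $\Dsupp{T}^{\le0}(\cY)$.

The ideal of $T_{\mathrm{red}}$ is a sum of images of vector bundles and $\cU$ is quasi-compact, so $T$ is the zero locus of some $s\colon V\to\cO$. Let $K$ be its Koszul complex and form the triangle
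\[
J\xrightarrow{\ \epsilon\ }\cO\to K\to J[1].
\]
Then $J=[\cdots\to\Lambda^2V\to V]$ is a perfect complex in degrees $\le0$, and $\epsilon$ is an isomorphism on $\cU$. The multiplication of $K$ splits the map $K\to K\otimes K$, so $\epsilon\otimes K=0$. Dually, $\epsilon^\vee\otimes K^\vee=0$. Therefore
\[
L=\hocolim\bigl(M\xrightarrow{\epsilon^\vee}J^\vee\otimes M\xrightarrow{\epsilon^\vee}(J^\vee)^{\otimes2}\otimes M\to\cdots\bigr)
\]
satisfies $K^\vee\otimes L=0$. As $L$ is supported on $T$, Lemma~\ref{lem:koszul} gives $L=0$.

Since $F$ is compact, $\phi$ becomes zero in $\Hom(F,(J^\vee)^{\otimes n}\otimes M)=\Hom(J^{\otimes n}\otimes F,M)$ for some $n$. So $\phi$ factors through $\cone(\epsilon^{\otimes n})\otimes F$, which is compact and lies in $\Dsupp{T}^{\le0}(\cY)$.
\end{proof}

\section{Descent of approximation along a stratified cover}
\label{sec:descent}

In this section a \textbf{cover} is a morphism $p\colon\cW\to\cX$ that is representable, quasi-finite, faithfully flat and finitely presented. We say that $p$ is \textbf{finite over} a locally closed subset $Z\subseteq|\cX|$ if its base change to $Z_{\mathrm{red}}$ is finite. For a base change of $p$, being finite is equivalent to being separated and universally closed, and these properties do not see nilpotents. So the base change of $p$ along any morphism with image in $Z$ is then finite.

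\begin{lemma}\label{lem:strata}
For every cover $p\colon\cW\to\cX$ there are quasi-compact open substacks
\[
\emptyset=\cX_0\subseteq\cX_1\subseteq\cdots\subseteq\cX_n=\cX
\]
such that $p$ is finite over each $|\cX_i|\setminus|\cX_{i-1}|$.
\end{lemma}

\begin{proof}
Suppose first that $\cX$ is a Noetherian scheme. A quasi-separated algebraic space has a dense open subscheme \cite[Tag 06NH]{Stacks}, so the fibres of $p$ are finite schemes. Spreading out from a generic point, we see that $p$ is finite over a nonempty open subset of any nonempty reduced closed subscheme. Noetherian induction gives the filtration. If $\cX$ is any affine scheme, pull back a filtration from a Noetherian model of $p$.

In general, let $q\colon Y\to\cX$ be a smooth surjection with $Y$ affine. Take a filtration $(Y_i)$ for the base change of $p$ to $Y$, and set $\cX_i=q(Y_i)$. With reduced structures, $Y_i\setminus q^{-1}(\cX_{i-1})$ is smooth and surjective over $\cX_i\setminus\cX_{i-1}$, and it is contained in $Y_i\setminus Y_{i-1}$. Finiteness descends along smooth surjections, so $p$ is finite over $|\cX_i|\setminus|\cX_{i-1}|$.
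\end{proof}

\begin{lemma}\label{lem:perfect}
Let $p\colon\cW\to\cX$ be a cover that is finite over a constructible closed subset $Z$. If $K$ is perfect and supported on $p^{-1}(Z)$, then $p_*K$ is perfect and supported on $Z$.
\end{lemma}

\begin{proof}
Flat base change gives the claim on supports and lets us assume that $\cX=\Spec A$ and $Z=V(I)$, where $I=(a_1,\dots,a_l)$. By the limit arguments of \S\ref{sec:prelim}, $p$ and $K$ descend to a finitely generated subring containing the $a_i$, in such a way that $p$ is still flat and finite over $V(a_1,\dots,a_l)$, and $K$ still vanishes off this locus. By tor-independent base change we may thus assume that $A$ is Noetherian.

Each $H^k(K)$ is now a coherent sheaf on some $\cW\times_A\Spec(A/I^N)$, which is finite over $A$. Hence $p_*K$ has bounded coherent cohomology. Let $K$ have tor-amplitude in $[a,b]$. As $p$ is flat, for every $A$-module $M$ the complex $p_*K\otimes M\cong p_*(K\otimes p^*M)$ lies in $\Dqc^{\ge a}$. So $p_*K$ has finite tor-dimension, and it is perfect.
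\end{proof}

\begin{proposition}\label{prop:adjoint}
Let $p\colon\cW\to\cX$ be a cover that is finite over a constructible closed subset $Z$. Let $K$ be a compact complex on $\cW$ supported on $p^{-1}(Z)$, and set $p_\sharp K=(p_*(K^\vee))^\vee$.
\begin{enumerate}
\item The complex $p_\sharp K$ is compact and supported on $Z$, and $\Hom(p_\sharp K,E)\cong\Hom(K,p^*E)$ naturally in $E\in\Dqc(\cX)$.
\item If $K\in\Dqc^{\le t}(\cW)$, then $p_\sharp K\in\Dqc^{\le t}(\cX)$.
\item If $K\to p^*E$ is surjective on $H^t$, then so is the corresponding map $p_\sharp K\to E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perfect}, $p_*(K^\vee)$ is perfect and supported on $Z$, and hence so is its dual. Duality and the projection formula give
\[
\Hom(p_\sharp K,E)\cong H^0(\cX,p_*(K^\vee)\otimes E)\cong H^0(\cW,K^\vee\otimes p^*E)\cong\Hom(K,p^*E).
\]
The right side commutes with coproducts in $E$, which proves (1). For (2), take $E=\tau^{>t}p_\sharp K$. The right side vanishes because $p$ is flat, so the truncation map $p_\sharp K\to E$ is zero and $E=0$. For (3), naturality shows that $K\to p^*E$ factors as $K\to p^*p_\sharp K\to p^*E$. The second map is therefore surjective on $H^t$, and $p$ is faithfully flat.
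\end{proof}

We can now prove the criterion.

\begin{theorem}\label{thm:main}
Let $p\colon\cW\to\cX$ be a cover. Suppose that $\cX$ satisfies the Thomason condition and that top-degree approximation holds for every quasi-compact open substack of $\cW$. Then approximation by compact complexes holds for $\cX$.
\end{theorem}

\begin{proof}
Fix a constructible closed subset $T\subseteq|\cX|$ and a filtration as in Lemma~\ref{lem:strata}. Put
\[
T_i=T\cap(|\cX_i|\setminus|\cX_{i-1}|).
\]
This is a constructible closed subset of $|\cX_i|$ over which $p$ is finite. Choose $r\ge0$ that works for top-degree approximation on $p^{-1}(\cX_i)$ with support $p^{-1}(T_i)$, for all $i=1,\dots,n$. We show that $nr$ works for $T$.

Let $E$ be $(T,m-nr)$-admissible and put $m_i=m-(n-i)r$. By Lemma~\ref{lem:modify}, we are free to replace $E$ by the target of a $T$-modification, and it remains $(T,m_0)$-admissible. We arrange by induction on $i$ that
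\[
E|_{\cX_i}\in\Dqc^{<m_i}(\cX_i).
\]
For $i=0$ there is nothing to do, and the case $i=n$ is the theorem.

Assume this has been arranged for $i-1$, and suppose that $E|_{\cX_i}\in\Dqc^{\le t}$ with $t\ge m_i$. Since $t-r\ge m_{i-1}\geq m_0$, the cohomology of $E|_{\cX_i}$ in degrees $\ge t-r$ vanishes both on $\cX_{i-1}$ and off $T$. Thus $E|_{\cX_i}$ is $(T_i,t-r)$-admissible. By the choice of $r$, there is a compact complex $K\in\Dqc^{\le t}(p^{-1}(\cX_i))$, supported on $p^{-1}(T_i)$, with a map $K\to p^*(E|_{\cX_i})$ that is surjective on $H^t$.

Apply Proposition~\ref{prop:adjoint} over $\cX_i$. It gives a compact complex $Q=p_\sharp K$ in $\Dqc^{\le t}(\cX_i)$, supported on $T_i$, with a map $Q\to E|_{\cX_i}$ that is surjective on $H^t$. By Lemma~\ref{lem:extend}, there is a $T$-modification $E\to E'$ with
\[
E'|_{\cX_i}\cong\cone\bigl(Q\oplus Q[1]\to E|_{\cX_i}\bigr)\in\Dqc^{\le t-1}(\cX_i).
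\]
It is an isomorphism on $\cX_{i-1}$, because $Q$ vanishes there. So we have lowered $t$ and kept the inductive hypothesis. As $E$ is bounded above, finitely many repetitions bring $t$ below $m_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In both cases the diagonal of $\cX$ is quasi-finite, so there is a cover $p\colon W\to\cX$ with $W$ an affine scheme \cite[Tag 06MF]{Stacks}. (In case (2), any \'etale presentation by an affine scheme will do.) Top-degree approximation holds for the quasi-compact opens of $W$ by Example~\ref{ex:enough} and Proposition~\ref{prop:base}. The Thomason condition holds by Theorem~\ref{thm:HR}(1). Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cX$ be such a stack. As in \cite{HLLP25}, we use the local structure theorem for good moduli spaces of Alper, Hall and Rydh \cite{AHR}, in the form without finiteness hypotheses \cite[Theorem 5.7]{Ryd23}. It provides a separated \'etale cover $\cW\to\cX$ with $\cW$ linearly fundamental, that is, cohomologically affine and affine over some $B\mathrm{GL}_N$. Such a stack $\cW$ has affine diagonal and the compact resolution property. By Theorem~\ref{thm:HR}(2) and (3), $\cX$ satisfies the Thomason condition. Example~\ref{ex:enough} and Proposition~\ref{prop:base} supply the other hypothesis of Theorem~\ref{thm:main}.
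\end{proof}

We also recover the descent theorem of \cite[\S5]{HLLP25}.

\begin{corollary}\label{cor:descent}
Let $\cX'\to\cX$ be a separated cover. Suppose that the Thomason condition and approximation by compact complexes hold for every stack that is representable, separated and \'etale over $\cX'$. Then they hold for every stack $\cV$ that is representable, separated and \'etale over $\cX$.
\end{corollary}

\begin{proof}
The Thomason condition for $\cV$ is Theorem~\ref{thm:HR}(3). Every quasi-compact open substack of $\cV\times_{\cX}\cX'$ is representable, separated and \'etale over $\cX'$. So Theorem~\ref{thm:main} applies to the cover $\cV\times_{\cX}\cX'\to\cV$.
\end{proof}

\section{A uniform bound for compact generators}
\label{sec:bound}

The argument of this section passes a boundedness property through an open--closed decomposition, in the spirit of \cite{BNP23,Lan26b}.

\begin{proposition}\label{prop:bound}
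Let $p\colon W\to\cX$ be a cover with $W$ a quasi-affine scheme, and let $G$ be a compact generator of $\Dqc(\cX)$. If $E\in\Dqc(\cX)$ satisfies $\Hom(G,E[k])=0$ for $k\ll0$, then $E$ is bounded below.
\end{proposition}

\begin{proof}
We use induction on the length $n$ of a filtration as in Lemma~\ref{lem:strata}, the case $n=0$ being trivial. Let $j\colon\cX_{n-1}\to\cX$ be the inclusion and $Z$ its complement. Let $K$ be the Koszul complex of finitely many global functions on $W$ with zero locus $p^{-1}(Z)$.

The compact complex $p_\sharp K$ lies in the thick subcategory generated by $G$. Hence
\[
H^k(W,K^\vee\otimes p^*E)\cong\Hom(p_\sharp K,E[k])=0\qquad\text{for }k\ll0.
\]
Since $W$ is quasi-affine, $K^\vee\otimes p^*E\cong K^\vee\otimes p^*\Gamma_ZE$ is bounded below. By Lemma~\ref{lem:koszul} and faithful flatness, so is $\Gamma_ZE$.

As $G$ is bounded, the triangle $\Gamma_ZE\to E\to j_*j^*E$ now shows that $\Hom(j^*G,j^*E[k])=0$ for $k\ll0$. The complex $j^*G$ is a compact generator on $\cX_{n-1}$, because $j_*$ is conservative. By induction $j^*E$ is bounded below, and the same triangle shows that $E$ is too.
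\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that no such $B$ exists. For each $b\ge0$, choose $E_b$ with $H^0(E_b)\ne0$ and $\Hom(G,E_b[k])=0$ for all $k\le b$. Then $E=\bigoplus_bE_b[b]$ is not bounded below, although $\Hom(G,E[k])=0$ for all $k\le0$. Since $\cX$ has a cover by an affine scheme, this contradicts Proposition~\ref{prop:bound}.
\end{proof}

\end{document}
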